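\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*),leftmargin=*}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\Pic}{\operatorname{Pic}}
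\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A short proof of the structure theorem for open del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\bar X,\bar D)$ be a log del Pezzo surface of rank one with a nonzero reduced boundary. Palka and Pe{\l}ka proved that, apart from $\P^2$ and some exceptions in characteristics $2$, $3$ and $5$, its minimal log resolution has a $\P^1$-fibration whose fiber meets the boundary at most twice. We give a short proof, which includes the description of the exceptions and of their heights. It needs neither the two-ray game nor the classification of canonical del Pezzo surfaces. We also show that for pairs which are not log canonical the list of exceptions is complete only up to blowups on the boundary.
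\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\kk$ of any characteristic. By an \emph{open log del Pezzo surface of rank one} we mean a pair $(\bar X,\bar D)$, where $\bar X$ is a normal projective surface of Picard rank one, $\bar D\neq 0$ is a reduced Weil divisor, and $-(K_{\bar X}+\bar D)$ is ample. No condition is imposed on the singularities.

Such pairs govern the structure of open surfaces of negative Kodaira dimension. In characteristic zero they were described by Miyanishi and Tsunoda \cite{MT84}, see also \cite[\S II.5]{Miy01}. Closely related classifications are due to Keel and McKernan \cite[\S 23]{KM99} and, for $\cha\kk\neq 2,3$, to Lacini \cite[\S 5.1]{Lac20}, cf.\ \cite[\S 4]{Nag25}. Palka and Pe{\l}ka \cite{PP24} settled all characteristics and sharpened the conclusion by means of the following invariant.

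\begin{definition}[{Height, see \cite[Definition 1.1]{PP24}}]
Let $(\tilde X,\tilde D)\to(\bar X,\bar D)$ be the minimal log resolution of a normal projective surface with a reduced divisor, where $\tilde D$ is the sum of the proper transform of $\bar D$ and all exceptional curves. The \emph{height} $\height(\bar X,\bar D)$ is the infimum of $F\cdot \tilde D$ over the fibers $F$ of all $\P^1$-fibrations of $\tilde X$. We abbreviate $\height(\bar X,0)$ to $\height(\bar X)$.
\end{definition}

The purpose of this article is to give a simpler proof of their main result. Recall that a $(-1)$-curve in an snc divisor is \emph{superfluous} if it meets one or two other components, once each.

\begin{theorem}[{Structure of open del Pezzo surfaces, cf.\ \cite[Theorem 1.2]{PP24}}]\label{thm:main}
Let $(\bar X,\bar D)$ be an open log del Pezzo surface of rank one with $\bar X\not\cong\P^2$, and let $(\tilde X,\tilde D)$ be its minimal log resolution. Then either $\height(\bar X,\bar D)\leq 2$, or there is a sequence $\psi\colon(\tilde X,\tilde D)\to(X,D)$ of contractions of superfluous $(-1)$-curves such that one of the following holds.
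\begin{enumerate}
\item\label{item:cusp} $\cha\kk\in\{2,3,5\}$, and $(X,D)$ is the minimal log resolution of a pair $(\bar Y,\bar T)$, where $\bar Y$ is a canonical surface of rank one and $\bar T$ is a cuspidal curve of arithmetic genus one in its smooth locus. Moreover, $\height(X,D)=\height(\bar Y)+2\in\{3,4,6\}$.
\item\label{item:two} $\cha\kk=2$, and $(X,D)$ is one of the two log surfaces from Example \ref{ex:two}. Moreover, $\height(X,D)=3$.
\end{enumerate}
If $(\bar X,\bar D)$ is log canonical then $\psi$ is an isomorphism. Whenever $\psi$ is an isomorphism, $\bar D$ is the image of the unique $(-1)$-curve in $D$, so in case \ref{item:two} the pair $(\bar X,\bar D)$ is one of the two log del Pezzo surfaces from Example \ref{ex:two}.
\end{theorem}

\begin{remark}[Two corrections to the statement]
The morphism $\psi$ does not appear in \cite[Theorem 1.2]{PP24}. The proof given there takes $\tilde D$ to have no superfluous curves, in which case $\psi$ is trivial. However, the proper transform of $\bar D$ can be superfluous, and Example \ref{ex:non-lc} shows that without $\psi$ the theorem fails for some pairs which are not log canonical.

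Secondly, the formula in \ref{item:cusp} is printed in loc.\ cit.\ as $\height(\bar X)=\height(\bar Y)+2\in\{4,6\}$. We prove the version given in \cite[Propositions 3.2(6) and 9.1]{PP24}. The value $3$ does occur, see Example \ref{ex:non-lc}.
\end{remark}

The proof has three steps. First, one application of the adjunction formula shows that if the height exceeds $2$ then the preimage of $\bar D$ contracts to a Platonic fork. Next, for all forks except those coming from the resolution of a cusp, either a fibration of height $2$ is visible at once, or the boundary maps onto one of three simple curve configurations. If that configuration is nodal then the boundary is connected and Riemann--Roch applies; otherwise its log resolution contains the required fiber. Finally, the remaining forks lead to a cuspidal anti-canonical curve on a weak del Pezzo surface. The characteristic and the height are then read off from the root lattice.

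Several ingredients are borrowed. The divisor $B$ in Lemma \ref{lem:fork} is the bark from the theory of peeling \cite{Fuj82}, \cite[\S II.3]{Miy01}. The Riemann--Roch estimate in Lemma \ref{lem:connected} is the one used in \cite[proof of Corollary 1.3]{PP24}, following \cite{Rus81}. Blowing down the complement of a Platonic fork to a standard model, in particular one with a cuspidal curve, is the method applied by Ohta--Ono \cite{OO05} and Bhupal--Ono \cite{BO12} to symplectic fillings; similar plane configurations appear in \cite{SSW08}. Detecting effective roots by restriction to an anti-canonical curve is classical, see \cite{Loo81} and \cite[\S 3]{CGL07}. A comparison with \cite{PP24} is given in Remark \ref{rem:comparison}.

\section{Preliminaries}

\subsection{Divisors on surfaces}

We follow the notation of \cite{PP24}. An \emph{$n$-curve} is a smooth rational curve of self-intersection $n$. Let $D$ be an snc divisor on a smooth projective surface, and let $\#D$ be the number of its components. A component $C$ is a \emph{tip} if $\beta(C):=C\cdot(D-C)\leq 1$, and is \emph{branching} if $\beta(C)\geq 3$.

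We write $[a_1,\dots,a_s]$ for a chain of smooth rational curves with self-intersections $-a_1,\dots,-a_s$, and call it \emph{admissible} if all $a_i\geq2$. A \emph{twig} of $D$ is a rational chain in $D$ which starts with a tip of $D$ and contains no branching component. A \emph{fork} $\langle b;T_1,T_2,T_3\rangle$ consists of a $(-b)$-curve and three twigs meeting it. The \emph{discriminant} $d(T)$ is the determinant of minus the intersection matrix of $T$, with $d(0)=1$. The discriminant of an admissible chain drops when an end component is removed, so $d(T)>\#T$.

Let $\phi\colon X\to S$ be a birational morphism of smooth projective surfaces. Its \emph{centers} are the points of $S$ where $\phi^{-1}$ is not defined. Over each center there is a $(-1)$-curve. If $\#D=\rho(X)$ then comparing Picard ranks gives
\begin{equation}\label{eq:count}
\#\{\text{curves contracted by $\phi$ and not contained in $D$}\}=\#\phi_*D-\rho(S).
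\end{equation}

We use the following facts about singularities. A rational surface singularity is $\Q$-factorial, and the exceptional divisor of its minimal resolution is an snc tree of rational curves \cite{Art66,Lip69}. Disjoint admissible chains can be contracted to rational singularities of a projective surface \cite{Art62}. If $(\bar X,\bar D)$ is log canonical, then on its minimal log resolution every branching exceptional curve over a point of $\bar D$ meets two tips which are $(-2)$-curves, see \cite[Theorem 4.15]{KM98} or \cite[\S 3.3]{Kol13}.

\subsection{\texorpdfstring{$\P^1$}{P1}-fibrations}

A $0$-curve is a fiber of a $\P^1$-fibration. Hence so is the chain $[2,\dots,2,1,b]$ with $b-1$ initial twos, taken with multiplicities $1,2,\dots,b,1$. Given a section of a $\P^1$-fibration, the contraction of all vertical curves disjoint from it yields a $\P^1$-bundle.

If $\phi\colon X\to S$ is as above and $F$ is a fiber on $S$, then $\phi^*F\cdot D=F\cdot\phi_*D$. Thus to bound $\height(X,D)$ from above it is enough to find a suitable fibration of $S$. We use this without further comment.

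\subsection{Positive curves of arithmetic genus 0 and 1}

The first lemma is classical.

\begin{lemma}[Standard models]\label{lem:models}
Let $C$ be an irreducible curve on a smooth projective rational surface $S$. Assume that $C^2>0$ and that $C$ meets every $(-1)$-curve.
\begin{enumerate}
\item\label{item:g0} If $C\cong\P^1$ then either $S=\P^2$ and $\deg C\leq2$, or $C$ is a section of a Hirzebruch surface and $C^2\geq2$.
\item\label{item:g1} If $p_a(C)=1$ then $C\in|-K_S|$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{item:g0} The curve $C$ is nef and $(K_S+C)\cdot C=-2$. By the cone theorem, $K_S+C$ is negative on some $K_S$-negative extremal ray. Such a ray is spanned by a $(-1)$-curve, a line in $S=\P^2$, or a fiber of a $\P^1$-bundle \cite{Mor82}. The first case is excluded by assumption, and in the second $\deg C\leq 2$. In the third $C$ is a section, so $S=\F_n$. If $\Sigma$ is a section with $\Sigma^2=-n$ then $C^2=n+2C\cdot\Sigma$. This number is not $1$, as otherwise $\Sigma$ would be a $(-1)$-curve disjoint from $C$.

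\ref{item:g1} By Riemann--Roch there is an effective $W\sim K_S+C$. Since $W\cdot C=0$ and $C^2>0$, it is disjoint from $C$. If $W\neq0$ then its support is negative definite by the Hodge index theorem, so some component $E$ satisfies $E\cdot K_S=E\cdot W<0$. Then $E$ is a $(-1)$-curve disjoint from $C$, a contradiction.
\end{proof}

\begin{lemma}[Positive boundary components]\label{lem:positive}
Let $D$ be an snc divisor on a smooth projective rational surface $X$ with $\height(X,D)\geq3$. Let $C\cong\P^1$ be a component of $D$ with $C^2>0$, which meets exactly $\beta\leq3$ other components $C_1,\dots,C_\beta$, once each. Then there is a birational morphism $\phi\colon X\to\P^2$ which is an isomorphism near $C$ and contracts $D-C-\sum C_i$. If $\beta\geq1$ then $\phi(C)$ and all $\phi(C_i)$ are lines, and no center of $\phi$ lies on all the $\phi(C_i)$.
\end{lemma}
\begin{proof}
Contract $(-1)$-curves disjoint from $C$ as long as possible, and apply Lemma \ref{lem:models}\ref{item:g0} to the resulting surface $S$. Call this morphism $\phi$. Each component of $\phi_*D-C$ meets $C$ at most once.

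Suppose $S=\F_n$, with a fiber $F$ and a section $\Sigma$ such that $\Sigma^2=-n$. Put $a=C\cdot\Sigma$, so $C\equiv\Sigma+(n+a)F$ and $n+2a\geq2$. A horizontal curve other than $\Sigma$ meets $C$ at least $n+a$ times. So if $n+a\geq2$ then the horizontal part of $\phi_*D$ lies in $C+\Sigma$. Otherwise $(n,a)=(0,1)$, and $\phi_*D-C$ consists of at most three fibers of the two rulings of $\P^1\times\P^1$. For one of the rulings at most one of them is horizontal. In both cases $\height(X,D)\leq2$, a contradiction.

Thus $S=\P^2$, and all curves disjoint from $C$ are contracted. If $\beta\geq 1$ then $C$ and $C_i$ map to lines because $C\cdot C_i=1$. If a center lies on all $\phi(C_i)$, then $\phi$ factors through its blowup $\F_1$. There only $C$ and the exceptional section can be horizontal in the image of $D$, so again $\height(X,D)\leq 2$.
\end{proof}

\section{The boundary of a surface of height at least three}

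Throughout this section $(\bar X,\bar D)$ is an open log del Pezzo surface of rank one with $\bar X\not\cong\P^2$ and $\height(\bar X,\bar D)\geq3$, and $\pi\colon(\tilde X,\tilde D)\to(\bar X,\bar D)$ is its minimal log resolution. The characteristic plays no role here.

\begin{proposition}[Shape of the boundary]\label{prop:shape}
There is a sequence $\psi\colon(\tilde X,\tilde D)\to(X,D)$ of contractions of superfluous $(-1)$-curves such that the following hold.
\begin{enumerate}
\item The surface $X$ is rational, $\#D=\rho(X)$ and $\height(X,D)\geq3$.
\item The image of $\pi^{-1}(\bar D)$ is a connected component $D_0=\langle1;T_1,[3],[2]\rangle$ of $D$, with $3\leq d(T_1)\leq5$.
\item All components of $D$, except for the branching curve of $D_0$, have self-intersection at most $-2$.
\end{enumerate}
\end{proposition}

This follows from Lemmas \ref{lem:rational}, \ref{lem:fork} and \ref{lem:three} below.

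\subsection{Reduction to a Platonic fork}

\begin{lemma}\label{lem:rational}
The surface $\bar X$ is rational and has rational singularities.
\end{lemma}
\begin{proof}
Write $\pi^*(K_{\bar X}+\bar D)=K_{\tilde X}+\Delta=-H$. Then $H$ is nef and $H\cdot K_{\tilde X}<0$, so $\tilde X$ is birationally ruled and $|K_{\bar X}|=\emptyset$.

An exceptional curve $C$ with coefficient less than $1$ in $\Delta$ is rational. Indeed, we can check this on the minimal resolution of $\bar X$, where $\Delta$ is effective and hence $(K+C)\cdot C<(K+\Delta)\cdot C=0$. So if $\tilde X$ is ruled over an irrational curve, with fiber $F$, then $F\cdot\tilde D\leq F\cdot\Delta<2$, contrary to our assumption.

Thus $\tilde X$ is rational. We have $H^1(\cO_{\tilde X})=0$ and, by Serre duality, $H^2(\cO_{\bar X})=0$. The Leray spectral sequence gives $R^1\pi_*\cO_{\tilde X}=0$.
\end{proof}

In particular $\bar X$ is $\Q$-factorial, so $\bar D$ is ample, hence connected, and
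\begin{equation}\label{eq:rank}
\#\tilde D-\rho(\tilde X)=\#\bar D-1\geq0.
\end{equation}
Start with $(X,D)=(\tilde X,\tilde D)$, $D_0=\pi^{-1}(\bar D)$ and $P=\pi^*\bar D$. Then
\begin{equation}\label{eq:P}
P \text{ is effective, nef and supported on } D_0,\qquad P^2>0,\qquad P\cdot(K_X+D)<0.
\end{equation}
As long as all twigs of $D_0$ consist of negative curves and one of them contains a $(-1)$-curve, contract this curve and replace $X,D,D_0,P$ by their images. Such a curve is superfluous, because $D_0$ is not negative definite. Its contraction $\sigma$ preserves \eqref{eq:P}, since $K_X+D-\sigma^*\sigma_*(K_X+D)$ is effective. It preserves $\#D-\rho(X)$ and does not decrease the height. We denote the outcome by $\psi\colon(\tilde X,\tilde D)\to(X,D)$.

\begin{lemma}\label{lem:twigs}
All twigs of $D_0$ are admissible.
\end{lemma}
\begin{proof}
Otherwise, by the construction of $\psi$, some twig contains a curve $C$ with $C^2\geq0$. If $C^2=0$ then $C$ is a fiber with $C\cdot D\leq2$. So $C^2>0$, and we get $\phi\colon X\to\P^2$ as in Lemma \ref{lem:positive}. If $\beta(C)=2$ then the two neighbors of $C$ are disjoint, so the common point of their images is a center, which is impossible. Hence $\beta(C)\leq1$. By Lemma \ref{lem:positive}, $\phi$ is an isomorphism near $D_0$, and $D_0$ consists of one or two curves of positive self-intersection.

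A blowup at a point of such a $D_0$ gives a rational chain containing a non-negative curve, at which our procedure would have stopped. So $\psi$ is an isomorphism. Now $\pi$ and $\phi$ both contract exactly the curves disjoint from $D_0$. Hence $\bar X\cong\P^2$, a contradiction.
\end{proof}

\begin{lemma}[Platonic fork]\label{lem:fork}
The divisor $D_0$ is a fork. Its branching curve $R$ and its maximal twigs $T_1,T_2,T_3$ satisfy $R^2\geq-1$ and $\sum 1/d(T_i)>1$. Moreover, $D$ is a disjoint union of rational trees, all components of $D-R$ have self-intersection at most $-2$, and $\#D=\rho(X)$.
\end{lemma}
\begin{proof}
By \eqref{eq:P}, $D_0$ is not an admissible chain, so its maximal twigs are disjoint and each meets the rest of $D_0$ once, in its last component. For such a twig $T=T^{(1)}+\dots+T^{(s)}$ put
\[
B_T=\sum_{j=1}^s\frac{d(T^{(j+1)}+\dots+T^{(s)})}{d(T)}\,T^{(j)}.
\]
Let $B=\sum_TB_T$ and $W=K_X+D-B$. By adjunction $W$ is orthogonal to all components of the twigs of $D_0$. Since $P\cdot W\leq P\cdot(K_X+D)<0$, some other component $R$ of $D_0$ has $R\cdot W<0$. If $T_1,\dots,T_t$ are the maximal twigs meeting $R$, this reads
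\[
2p_a(R)-2+(\beta(R)-t)+\sum_{i=1}^t\Bigl(1-\frac1{d(T_i)}\Bigr)<0 .
\]
So $R$ is rational and $(\beta(R)-t)+t/2<2$. If $\beta(R)\leq2$ then $R$ is a tip or meets a twig, so it lies in a twig, which is false. Hence $\beta(R)=t=3$, $D_0$ is a fork, and $\sum1/d(T_i)>1$.

Let $C_i$ be the component of $T_i$ meeting $R$. As $D_0$ is not negative definite, we have
\[
-R^2\leq\sum\frac{d(T_i-C_i)}{d(T_i)}\leq\sum\Bigl(1-\frac1{d(T_i)}\Bigr)<2 .
\]
By Lemma \ref{lem:rational}, $D-D_0$ is the exceptional divisor of the minimal resolution of $\bar X\setminus\bar D$. It is a sum of rational trees without $(-1)$-curves. Finally, $D-R$ is negative definite, so $\#D\leq\rho(X)$, and equality holds by \eqref{eq:rank}.
\end{proof}

We keep the notation $B$, $W$, $C_i$ from this proof and assume $d(T_1)\geq d(T_2)\geq d(T_3)$. Then $T_3=[2]$, and either $T_2=[2]$, or $T_2\in\{[2,2],[3]\}$ and $3\leq d(T_1)\leq5$.

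\begin{lemma}\label{lem:connected}
The divisor $D$ is not connected.
\end{lemma}
\begin{proof}
Suppose $D=D_0$. Then $W$ is orthogonal to the components of $D-R$, which span a negative definite hyperplane, so $W^2\geq0$. Since $K_X\cdot B\geq0$, we get
\[
\chi(-K_X-D)=K_X\cdot(K_X+D)\geq K_X\cdot W=W^2-R\cdot W>0 .
\]
Moreover, $h^2(-K_X-D)=h^0(2K_X+D)=0$ by \eqref{eq:P}. So $|-K_X-D|\neq\emptyset$, and a fiber $F$ of any $\P^1$-fibration has $F\cdot D\leq-F\cdot K_X=2$. Such a fibration exists as $X\not\cong\P^2$ is rational; a contradiction.
\end{proof}

\subsection{Forks which do not come from a cusp}

\begin{lemma}\label{lem:three}
We have $R^2=-1$ and $T_2=[3]$.
\end{lemma}
\begin{proof}
If $R^2=-1$ and $T_2=[2]$ then $F=T_2+2R+T_3$ is a fiber with $F\cdot D=2$. It remains to exclude three cases, which we label by $r\in\{3,2,1\}$. In each of them we construct a birational morphism $\phi\colon X\to S$ onto a smooth surface, which is an isomorphism near $R$, and we put $Q=\phi_*(C_1+\dots+C_r)$.

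\smallskip\noindent
\textbf{Case $r=3$: $R^2>0$.} Lemma \ref{lem:positive} gives $S=\P^2$ and $\phi_*D=R+Q$, a sum of four lines. The curves $C_i$ are disjoint, so a common point of their images would be a center. Hence $Q$ has three nodes.

\smallskip\noindent
\textbf{Case $r=2$: $R^2=0$.} The curve $R$ is a fiber, and $C_1,C_2,T_3$ are sections. Contract all vertical curves disjoint from $T_3$. Then $S=\F_2$ and $\phi_*D=R+T_3+Q$. The two components of $Q$ are sections disjoint from the negative one, so their intersection number is $2$. Hence $Q$ has two nodes or one tacnode.

\smallskip\noindent
\textbf{Case $r=1$: $R^2=-1$ and $T_2=[2,2]$.} The contraction of $R+T_2$ turns $T_3$ into a $1$-curve meeting the image of $C_1$ with multiplicity $3$. By Lemma \ref{lem:models}\ref{item:g0}, contracting further some curves disjoint from it we get $\P^2$. Here $T_3$ maps to a line, $C_1$ maps to a rational cubic, and the rest of $D$ is contracted. Let $\phi$ be the contraction of those further curves only. Then $\rho(S)=4$, $\phi_*D=R+T_2+T_3+Q$ and $Q^2=9-3=6$. The curve $Q$ has one node or one ordinary cusp.

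\smallskip
In each case $\#\phi_*D-\rho(S)=r$. By \eqref{eq:count}, $\phi$ contracts exactly $r$ curves $A_1,\dots,A_r$ not contained in $D$. By Lemma \ref{lem:fork} they include all $(-1)$-curves contracted by $\phi$. Every singular point of $Q$ is a center.

Suppose $Q$ has $r$ nodes. Over each of them there is a $(-1)$-curve, so all $A_j$ are $(-1)$-curves. As $\phi_*D$ is nodal, each $A_j$ meets $D$ at most twice. The dual graph of $\phi_*D$ is connected and has $r$ independent cycles. The same holds for its reduced total transform $D+\sum A_j$, so the graph of the latter has Euler characteristic $1-r$. Removing the $A_j$ raises this number by at most $r$. The graph of $D$ is therefore a forest of Euler characteristic at most $1$. So $D$ is connected, contrary to Lemma \ref{lem:connected}.

Thus $Q$ has a tacnode or a cusp. Let $S'\to S$ be the minimal log resolution of this point. We claim that $\phi$ factors through $S'$. For a tacnode this holds because $C_1\cap C_2=\emptyset$. For a cusp, $\phi$ contracts only one $(-1)$-curve. So it is a sequence of blowups, starting at the cusp, each centered on the exceptional curve of the previous one, and all its exceptional curves but the last lie in $D$. If there are at most two blowups then $D$ is connected, contrary to Lemma \ref{lem:connected}. So the first two exceptional curves lie in $D$. As $D$ is snc, the first three blowups are those of $S'\to S$, as claimed.

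On $S'$ the image of $C_1$ is smooth, with self-intersection $2-1-1=0$ or $6-4-1-1=0$. It is thus a fiber. It meets the rest of the reduced total transform of $\phi_*D$ twice: on $R$ and on the last exceptional curve. Hence $\height(X,D)\leq2$, a contradiction.
\end{proof}

\section{Cuspidal anti-canonical curves on canonical del Pezzo surfaces of rank one}\label{sec:cusp}

\begin{definition}
A \emph{cuspidal pair of degree $e\in\{1,2,3,4\}$} is a smooth projective rational surface $Y$ with an irreducible cuspidal curve $Q\in|-K_Y|$ such that $Q^2=e$ and the sum $N$ of all $(-2)$-curves on $Y$ has $\rho(Y)-1=9-e$ components.
\end{definition}

Fix such a pair. Then $Y$ is a weak del Pezzo surface, so the following hold \cite{Dem80}. Every negative curve on $Y$ is a $(-1)$- or a $(-2)$-curve. The lattice $\Lambda=K_Y^\perp\subseteq\Pic Y$ is the negative definite root lattice $\rE_{9-e}$, where $\rE_5=\rD_5$. The components $N_i$ of $N$ are the simple roots of a root subsystem, and they contract to the singular points of a canonical surface $\bar Y$, here of rank one.

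We call the pair \emph{special} if $N$ is not of type $\rE_{9-e}$. The proper root subsystems of full rank are $2\rA_1+\rA_3$ in $\rD_5$, and $\rA_1+\rA_5$ and $3\rA_2$ in $\rE_6$ \cite{BdS49}. We will not need such a list for $e\leq 2$.

Let $Z\to Y$ be the minimal log resolution of the cusp, and let $D_Z$ be the reduced total transform of $Q+N$. Denote the successive exceptional curves by $T_2=[3]$, $T_3=[2]$, $R=[1]$, and the proper transform of $Q$ by $C_1=[6-e]$. Then
\begin{equation}\label{eq:KZ}
D_Z=C_1+T_2+T_3+R+N,\qquad -K_Z\sim C_1+T_2+T_3+2R .
\end{equation}

\subsection{The root lattice}

\begin{lemma}[Restriction on the characteristic]\label{lem:char}
If $(Y,Q)$ is special then $\cha\kk\in\{2,3,5\}$. If moreover $e=4$ then $\cha\kk=2$.
\end{lemma}
\begin{proof}
The components of $N$ span a sublattice $\Lambda_N\subseteq\Lambda$ of index $m>1$, and $d(N)=em^2$. Choose a root $\alpha\in\Lambda\setminus\Lambda_N$. Effective divisors orthogonal to $Q$ are supported on $N$, so $h^0(\pm\alpha)=0$. For the class $\alpha-Q=\alpha+K_Y$ we have $h^0=h^2=\chi=0$, hence $h^1=0$. Therefore $H^0(Y,\alpha)\to H^0(Q,\alpha|_Q)$ is onto, and so $\alpha|_Q$ is a nonzero element of $\Pic^0Q\cong(\kk,+)$.

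This element is killed by $m$, because $N$ is disjoint from $Q$. So $p=\cha\kk$ is positive and divides $m$, and $p^2$ divides $d(N)$. The discriminant of $\rA_n$ is $n+1$, and those of types $\rD$, $\rE$ are at most $4$. Since $\#N\leq8$, we get $p\leq5$. If $e=4$ then $d(N)=16$, so $m=p=2$.
\end{proof}

Let $(c_{ij})$ be the inverse of the Cartan matrix $(-N_i\cdot N_j)$. It is positive definite, with non-negative entries. Since $Q$ and the $N_i$ form a basis of $\Pic Y\otimes\Q$, every divisor $M$ on $Y$ satisfies
\begin{equation}\label{eq:q}
q(M):=\frac{(M\cdot Q)^2}{e}-M^2=\sum_{i,j}c_{ij}(M\cdot N_i)(M\cdot N_j).
\end{equation}
The numbers $c_{ii}$ are the norms of the fundamental weights $\omega_i$ \cite{Bou68}. For $\rA_n$ they equal $i(n+1-i)/(n+1)$. For the other types they are listed below, each twig being read from its tip.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|lll}
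&\text{branching curve}&\multicolumn{3}{c}{\text{twigs}}\\\hline
\rD_n&n-2&(\frac n4)&(\frac n4)&(1,2,\dots,n-3)\\
\rE_6&6&(2)&(\frac43,\frac{10}3)&(\frac43,\frac{10}3)\\
\rE_7&12&(\frac72)&(2,6)&(\frac32,4,\frac{15}2)\\
\rE_8&30&(8)&(4,14)&(2,6,12,20)
\end{array}
\]
We put $c=\max_i c_{ii}$, so $0\leq c_{ij}\leq c$ for all $i,j$.

\begin{lemma}[Position of $(-1)$-curves]\label{lem:lines}
A $(-1)$-curve $L\subseteq Y$ meets $N$ as follows, each intersection being transversal.
\begin{enumerate}
\item\label{item:LE} Type $\rE_{9-e}$: once, in the tip of a maximal twig with $5-e$ components.
\item\label{item:L4} Type $2\rA_1+\rA_3$: twice, in one $\rA_1$ and in a tip of $\rA_3$.
\item\label{item:L3} Type $\rA_1+\rA_5$: either twice, in $\rA_1$ and in a tip of $\rA_5$; or once, in a component of $\rA_5$ adjacent to a tip.
\item\label{item:L33} Type $3\rA_2$: twice, in two different connected components.
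\end{enumerate}
\end{lemma}
\begin{proof}
We have $q(L)=1+1/e$. In type $\rE_8$ all $c_{ii}\geq2$, so $L\cdot N=1$. If $e\geq2$ and $\theta$ is the highest root of a connected component of $N$, then $(L\cdot\theta)^2\leq2q(L)<4$ by the Cauchy--Schwarz inequality. So in all the listed cases $L$ meets each connected component of $N$ at most once. By \eqref{eq:q}, the numbers $c_{ii}$ of the curves met by $L$ add up to $1+1/e$, which leaves only the stated possibilities.
\end{proof}

\subsection{Computation of the height}

\begin{lemma}\label{lem:htY}
Let $(Y,Q)$ be special, of degree $e\leq3$.
\begin{enumerate}
\item\label{item:upper} Either $\height(\bar Y)\leq2$; or $e=1$, all connected components of $N$ are of type $\rA_1$ or $\rA_2$, and $\height(\bar Y)\leq4$.
\item\label{item:c} If $\height(\bar Y)\geq2$ then $c\leq6,\,2,\,\frac23$ for $e=1,2,3$, respectively.
\end{enumerate}
\end{lemma}
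\begin{proof}
Let $f$ be a class with $f^2=0$, $f\cdot Q=2$ and all $f\cdot N_i\geq0$. We recall why it is the class of a fiber. By Riemann--Roch $h^0(f)\geq2$. A curve $L$ with $f\cdot L<0$ would be a $(-1)$-curve with $(f-L)^2\geq1=(f-L)\cdot Q$. The Hodge index theorem would give $f-L\equiv Q$, so $f\cdot L=0$, which is absurd. So $f$ is nef, and the moving part of $|f|$ is numerically $\lambda f$ with $0<\lambda\leq1$. By adjunction $2\lambda$ is even, so $|f|$ has no base points and defines a $\P^1$-fibration.

Assume $e=3$, and choose a $(-1)$-curve $L$. If it meets two components $V,V'$ of $N$, take $f=V+2L+V'$. Otherwise it meets the second component of a chain $V_1+\dots+V_5$, and we take $f=V_1+2V_2+V_3+2L$. By Lemma \ref{lem:lines}, $f\cdot N=1$ in type $\rA_1+\rA_5$, and $f\cdot N=2$ in type $3\rA_2$, where $c=\frac23$.

Assume $e=2$. Take $f=Q-\theta$, where $\theta$ is the highest root of any connected component of $N$. Then $f\cdot N=2$ if this component is of type $\rA$, and $f\cdot N=1$ otherwise. If all of them are of type $\rA$ then $c\leq2$.

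Assume $e=1$. Take $f=2Q-v$, where $v\in\Lambda_N$ is a dominant weight of norm $4$. Then $f\cdot N$ is the sum of the coefficients of $v$ in the basis of fundamental weights. In the numbering of \cite{Bou68} we can use
\[
\omega_2+\omega_{n-1}\ \text{ for }\rA_n,\ n\geq3;\qquad 2\omega_1\ \text{ for }\rD_n;\qquad \omega_1+\omega_6\ \text{ for }\rE_6;\qquad \omega_6\ \text{ for }\rE_7.
\]
If $N$ has no connected component of these types, we use the sum of the highest roots of two connected components, and get $f\cdot N=4$. This proves \ref{item:upper}. If $\height(\bar Y)\geq2$ then $\rE_7$ does not occur, so $c\leq6$.
\end{proof}

Let $F$ be a general fiber of a $\P^1$-fibration of some iterated blowup of $Y$. Let $f\subseteq Y$ be its image, and let $m_1,m_2,\dots$ be the multiplicities of $f$ at the successive blown-up points. Then $f^2=\sum m_i^2$ and $f\cdot Q=2+\sum m_i$, so \eqref{eq:q} gives
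\begin{equation}\label{eq:qf}
q(f)=\frac1e\Bigl(2+\sum m_i\Bigr)^2-\sum m_i^2\ \leq\ c\,(f\cdot N)^2 .
\end{equation}

\begin{proposition}[Height of special pairs]\label{prop:height}
If $(Y,Q)$ is special, of degree $e\leq3$, then $\height(Z,D_Z)=\height(\bar Y)+2\in\{3,4,6\}$.
\end{proposition}
\begin{proof}
A fiber on $Y$ meets $Q$ twice, so $\height(Z,D_Z)\leq\height(\bar Y)+2$. Let $F$ be a general fiber of any $\P^1$-fibration of $Z$, and put $h=F\cdot N=f\cdot N$. We have
\[
m_3=F\cdot R,\qquad m_2=m_3+F\cdot T_3,\qquad m_1=m_2+m_3+F\cdot T_2,
\]
and $F\cdot(C_1+T_2+T_3+2R)=2$ by \eqref{eq:KZ}. This leaves seven possibilities, with the following values of $q(f)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|ccccc|c}
(m_1,m_2,m_3)&(0,0,0)&(1,0,0)&(1,1,0)&(2,0,0)&(2,1,0)&(2,2,0)&(2,1,1)\\\hline
e=1&4&8&14&12&20&28&30\\
e=2&2&\frac72&6&4&\frac{15}2&10&12\\
e=3&\frac43&2&\frac{10}3&\frac43&\frac{10}3&4&6
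\end{array}
\]
We have $F\cdot D_Z=h+1$ in the last column and $F\cdot D_Z=h+2$ in the others. So we need $h\geq\height(\bar Y)$, with strict inequality in the last column. The first column corresponds to the fibrations of $Y$, for which this holds by definition. All entries are positive, so $h\geq1$ always, and in particular $\height(\bar Y)\geq 1$.

If $\height(\bar Y)=1$, it remains to note that the last entry of each row exceeds $c$, because $N$ is not of type $\rE_{9-e}$. So $h\geq2$ there by \eqref{eq:qf}.

If $\height(\bar Y)=2$ then by Lemma \ref{lem:htY}\ref{item:c} the five middle entries exceed $c$ and the last one exceeds $4c$. So $h\geq2$ and $h\geq3$, respectively.

If $\height(\bar Y)\geq3$ then by Lemma \ref{lem:htY}\ref{item:upper} we have $e=1$, and $q(f)$ is a sum of terms $\frac12x^2$ and $\frac23(x^2+xy+y^2)$, whose non-negative integer arguments add up to $h$. For $h\leq3$ such a sum is at most $\frac{10}3$ or lies in $\{\frac92,\frac{14}3,6\}$, so it does not appear in the first row. Thus $h\geq4$ in every column, and in particular $\height(\bar Y)=4$. In the last column $30\leq\frac23h^2$, so $h>4$.
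\end{proof}

\subsection{Examples in characteristic 2}

\begin{example}[{The two exceptions, cf.\ \cite[Example 3.9]{PP24}}]\label{ex:two}
Assume $\cha\kk=2$ and fix $a\in\{3,4\}$. On the cubic $\{y^2z=x^3\}$ take the points $p_0=[0:1:0]$ and $p_1=[1:1:1]$. The line $\{z=0\}$ is the inflectional tangent at $p_0$, and the line $\{x=z\}$ passes through $p_0$ and is tangent at $p_1$. Blow up $a$ times over $p_0$ and twice over $p_1$, always on the proper transform of the cubic. We get a special cuspidal pair $(Y_a,Q)$ of degree $7-a$. Its divisor $N$ consists of the two lines and the exceptional $(-2)$-curves. It is of type $2\rA_1+\rA_3$ for $a=3$ and $\rA_1+\rA_5$ for $a=4$.

Let $E_1,\dots,E_a$ be the successive exceptional curves over $p_0$, and put $G=E_a$. Let $X\to Z$ be the blowup at $G\cap E_{a-1}$, with exceptional curve $A$, and let $D$ be the proper transform of $D_Z+G$. For $a=3$ and $a=4$ we get, respectively,
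\[
D=\langle1;[2,2,2],[3],[2]\rangle+[3,2,2]+[2],\qquad
D=\langle1;[2,3],[3],[2]\rangle+[2,3,2,2,2]+[2].
\]
We have $\#D=\rho(X)$, and $D-R$ is a sum of admissible chains. Its contraction gives a pair $(\bar X,\bar D)$ of rank one with $(K_{\bar X}+\bar D)\cdot\bar D=1-\frac12-\frac13-\frac1{a+1}<0$, that is, an open log del Pezzo surface.

We check that $\height(X,D)=3$. For the pencil of lines through $p_0$, the horizontal part of $D$ consists of the section $E_1$ and the $2$-section $C_1$. Suppose that a general fiber $F$ of some fibration has $F\cdot D\leq2$. Put $m_4=F\cdot A$, so $F\cdot(C_1+T_2+T_3+2R)=2+m_4$ by \eqref{eq:KZ}. If $F\cdot R=0$ then $m_4=0$ and $f\cdot G=f\cdot N=0$, which is impossible as $G$ and the $N_i$ span $\Pic Y_a\otimes\Q$. Also $F\cdot(D-R)\neq0$, since the components of $D-R$ span a negative definite hyperplane. So $F\cdot R=F\cdot(D-R)=1$. Then $f\cdot N\leq1$, and $(m_1,\dots,m_4)$ is one of $(2,1,1,0)$, $(2,1,1,1)$, $(3,1,1,1)$, $(3,2,1,1)$. In each case $q(f)\geq3>\frac32\geq c$, contrary to \eqref{eq:qf}.
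\end{example}

\begin{example}[The morphism $\psi$ cannot be omitted]\label{ex:non-lc}
Assume $\cha\kk=2$, and let $(Z,D_Z)$ be obtained from the pair $(Y_4,Q)$ above. By Proposition \ref{prop:height} it has height $3$. Contracting $D_Z-R$ we get an open log del Pezzo surface as in Theorem \ref{thm:main}\ref{item:cusp}.

Now let $\tilde X\to Z$ be the blowup at $R\cap C_1$, with exceptional curve $E$, and let $\tilde D$ be the reduced total transform of $D_Z$. Then
\[
\tilde D-E=[4]+[3,2,2]+[2,2,2,2,2]+[2],\qquad -K_{\tilde X}\sim C_1+T_2+T_3+2R+2E .
\]
The contraction of $\tilde D-E$ is the minimal log resolution of a pair $(\bar X,\bar D)$ of rank one with $-K_{\bar X}\sim2\bar D$. So $(\bar X,\bar D)$ is an open log del Pezzo surface.

Let $F$ be a general fiber of a $\P^1$-fibration of $\tilde X$. If $F\cdot E=0$ then $F$ comes from $Z$, so $F\cdot\tilde D\geq3$. Otherwise $F\cdot E=1$ and $C_1,T_2,T_3,R$ are vertical. Then $(m_1,\dots,m_4)=(2,1,1,1)$ and $q(f)=\frac{28}3>c$, so $F\cdot N\geq2$ by \eqref{eq:qf}. Thus $\height(\bar X,\bar D)=3$. But $\tilde D$ has no branching $(-1)$-curve, so $(\tilde X,\tilde D)$ itself is neither as in Theorem \ref{thm:main}\ref{item:cusp} nor as in \ref{thm:main}\ref{item:two}.
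\end{example}

\section{Proof of Theorem \ref{thm:main}: identification of the exceptions}

Assume $\height(\bar X,\bar D)\geq3$, and let $(X,D)$ be as in Proposition \ref{prop:shape}. The contraction of $R+T_3+T_2$ maps $C_1$ onto a rational curve $Q$ with one ordinary cusp and $e:=Q^2=C_1^2+6\in\{1,2,3,4\}$. Next, contract $(-1)$-curves disjoint from $Q$ as long as possible. By Lemma \ref{lem:models}\ref{item:g1} we get a surface $Y$ with $Q\in|-K_Y|$.

The morphism $X\to Y$ factors through a morphism $\phi\colon X\to Z$ onto the log resolution of the cusp, and $\phi$ is an isomorphism near $C_1+T_2+T_3+R$. No $(-1)$-curve contracted by $\phi$ lies in $D$. Let $D_Y$ be the image of $D$ on $Y$. By the Hodge index theorem and adjunction, the curves on $Y$ disjoint from $Q$ are exactly the $(-2)$-curves, and their sum $N$ has $\#N\leq\rho(Y)-1$.

\begin{lemma}\label{lem:pair}
The pair $(Y,Q)$ is a special cuspidal pair, and one of the following holds.
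\begin{enumerate}
\item\label{item:short} $T_1=C_1$, $e\leq3$ and $(X,D)=(Z,D_Z)$.
\item\label{item:long} $T_1\neq C_1$, $e\in\{3,4\}$ and $D_Y=Q+G+N$, where $G$ is a $(-1)$-curve. The morphism $\phi$ has one center, which lies on $G$, and it contracts exactly one curve not contained in $D$, which is a $(-1)$-curve.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $T_1=C_1$, so $e=6-d(T_1)\leq3$. Then $D_Y\leq Q+N$, so $\#D_Y\leq\rho(Y)$. By \eqref{eq:count} equality holds, and every curve contracted by $\phi$ lies in $D$. Hence $\#N=\rho(Y)-1$, $D_Y=Q+N$ and $\phi$ is an isomorphism.

Assume $T_1\neq C_1$. Since $d(T_1)\leq5$, either $C_1=[2]$ or $T_1=[2,3]$, so $e\geq3$. Let $G\subseteq Y$ be the image of the component of $T_1$ meeting $C_1$. We have $G\cdot Q=1$, so $G^2\leq1/e$, and $G$ is a $(-1)$-curve by adjunction. Its proper transform on $X$ is not, so $G$ contains a center of $\phi$. On the other hand $D_Y\leq Q+G+N$, so $\#D_Y-\rho(Y)\leq1$. Now \eqref{eq:count} gives $\#N=\rho(Y)-1$ and the assertions of \ref{item:long}.

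Suppose $N$ is of type $\rE_{9-e}$. Let $L\subseteq Y$ be a $(-1)$-curve, with $L=G$ in case \ref{item:long}. As $L\cdot Q=1$, it misses the cusp. By Lemma \ref{lem:lines}\ref{item:LE} it meets the tip of a maximal twig $V$ of $N$ with $5-e$ components. So the chain $V+L+C_1=[2,\dots,2,1,6-e]$ supports a fiber on $Z$. The horizontal part of $D_Z+L$ consists of two sections, namely $R$ and the branching curve of $N$. Hence $\height(X,D)\leq2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unique}
In case \ref{lem:pair}\ref{item:long} we have $\cha\kk=2$, and $(X,D)$ is as in Example \ref{ex:two}.
\end{lemma}
\begin{proof}
We first determine $\phi$. Assume $e=4$. Write $N=V+V'+(V_1+V_2+V_3)$, where the last three curves form a chain and $G$ meets $V$ and $V_1$, see Lemma \ref{lem:lines}\ref{item:L4}. The proper transform of $G$ is not branching in $D$, so the center of $\phi$ is $G\cap V$ or $G\cap V_1$. In the first case $T_1$ would contain $C_1+G+V_1+V_2+V_3$, contrary to $d(T_1)\leq5$. So the center is $G\cap V_1$, and $T_1=V+G+C_1=[2,g,2]$. From $4g-4=d(T_1)\leq5$ we get $g=2$.

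Assume $e=3$. Then $T_1=G+C_1=[2,3]$, so on $Y$ the curve $G$ meets $N$ only at the center of $\phi$. By Lemma \ref{lem:lines}\ref{item:L3},\ref{item:L33}, $N$ is of type $\rA_1+\rA_5$ and $G$ meets it once, in a curve $V_1$ adjacent to a tip of $\rA_5$.

In both cases the self-intersection of $G$ drops by exactly one. So the first exceptional curve of $\phi$ meets $G$ on $X$. It is not a component of $T_1$, hence it does not lie in $D$, and therefore it is a $(-1)$-curve. Thus $\phi$ is the single blowup at $G\cap V_1$.

It remains to identify $(Y,Q,G)$. Consider any special cuspidal pair of degree $4$ with a $(-1)$-curve $G$, and keep the above notation for $N$. By Lemma \ref{lem:char}, $\cha\kk=2$. The divisor $V+2G+V_1$ is a fiber, $V_2$ is a section, and $V_3,V'$ are vertical. Since $\rho(Y)=6$, there is just one more degenerate fiber, namely $V_3+2G'+V'$ for some $(-1)$-curve $G'$. Contracting $G+V_1+V_2$ and $G'+V'$ we get $\P^2$. The image of $Q$ stays anti-canonical, so each contracted $(-1)$-curve meets it once. Hence $Q$ maps to a cuspidal cubic, the two chains map to distinct smooth points $p_0,p_1$ of this cubic, and $Y$ is recovered by blowing up along it.

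The image of $V$ is a line meeting the cubic only at $p_0$. Take for $\{y=0\}$, $\{z=0\}$ and $\{x=0\}$ the cuspidal tangent, the image of $V$, and the line joining the cusp with $p_0$. After scaling the coordinates, the cubic is $\{y^2z=x^3\}$ and $p_1=[1:1:1]$. So $(Y,Q,G)$ is as in Example \ref{ex:two} with $a=3$, and $V_1=E_2$.

If $e=3$, contract $G$. We get a special cuspidal pair of degree $4$, on which the image of $V_1$ is a $(-1)$-curve, and $G$ maps to the common point of this curve and the image of $Q$. By the previous case, $(Y,Q,G)$ is as in Example \ref{ex:two} with $a=4$, and $V_1=E_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case \ref{lem:pair}\ref{item:short}, let $\bar T\subseteq\bar Y$ be the image of $Q$. Then \ref{thm:main}\ref{item:cusp} holds by Lemma \ref{lem:char} and Proposition \ref{prop:height}. In case \ref{lem:pair}\ref{item:long}, we get \ref{thm:main}\ref{item:two} from Lemma \ref{lem:unique} and Example \ref{ex:two}. In both cases $\bar D$ is irreducible by \eqref{eq:rank}.

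Assume that $\psi$ is an isomorphism. By \eqref{eq:KZ} we have $|K_X+D+R|\neq\emptyset$, so \eqref{eq:P} gives $\pi^*\bar D\cdot R>0$. Hence $R$ is not contracted by $\pi$, that is, $\bar D=\pi(R)$.

Assume that $\psi$ is not an isomorphism. By the minimality of $\pi$, the first curve contracted by $\psi$ is the proper transform of $\bar D$. So the proper transform of $R$ is a branching exceptional curve over a point of $\bar D$. If $(\bar X,\bar D)$ were log canonical, this curve would meet two tips which are $(-2)$-curves. They are not affected by $\psi$, whereas $R$ meets only one such tip. So $(\bar X,\bar D)$ is not log canonical.
\end{proof}

\begin{remark}[{Comparison with \cite{PP24}}]\label{rem:comparison}
The proof in \cite{PP24} passes to a dlt minimal model and, in \S 4, analyzes it by a two-ray game and estimates of discrepancies. It then obtains the characteristic and the height in \S\S 5--9 from a classification of canonical del Pezzo surfaces of rank one and their rational anti-canonical curves. Here that classification is replaced by Lemma \ref{lem:char} and formula \eqref{eq:q}. We have kept from \cite{PP24} the fiber used at the end of Lemma \ref{lem:pair}, see Lemma 4.10 loc.\ cit., and the use of \eqref{eq:KZ} as the starting point for lower bounds on the height. The finer results of \cite{PP24}, such as the list of witnessing fibrations and the moduli of the pairs $(\bar Y,\bar T)$, are not needed for Theorem \ref{thm:main} and are not reproved here.

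The surfaces of Example \ref{ex:two} are isomorphic to those of \cite[Example 3.9]{PP24}. Indeed, the latter have the same weighted graphs and $\#D=\rho(X)$, and in this section the height served only to exclude type $\rE_{9-e}$. For that type $D$ would have at most two connected components, while these graphs have three.
\end{remark}

\end{document}
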